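# Capacity Region of the Gaussian Interference Channel with an Out-of-Band Relay to within 0.831 Bits, and to within 0.412 Bits for Equal Relay Gains

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study the Gaussian interference channel (IC) assisted by a half-duplex relay that operates in a separate band. Tian and Yener determined the symmetric capacity of the fully symmetric channel to within 1.14625 bits for duplexing factor 0.5, and to within 1.27125 bits for arbitrary duplexing factors. We lower these gaps to 0.412 and 0.456 bits, and prove them for the whole capacity region and for arbitrary direct and interference gains. When the relay gains are also arbitrary, we determine the region to within 0.581 bits for duplexing factor 0.5, and to within 0.831 bits for every factor. For the linear deterministic model, we find the exact capacity region for all eight link gains. The Gaussian converse extracts a common/private power split from the given code by drawing a tangent to a concave entropy-power curve. With the relay removed, it gives the capacity region of the ordinary Gaussian IC to within $\frac12\log_2\frac{e}{e-1}<0.331$ bits per real channel use, compared with the 0.5 bits of Etkin, Tse and Wang.

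*Index Terms*—Interference Channel, Out-of-Band Relay, Approximate Capacity, Deterministic Model, Entropy Power, Nested Lattice Codes

## I. INTRODUCTION

Wireless links that share a band disturb one another, and the two-user interference channel (IC) is the basic model of this effect. Its Gaussian capacity region is unknown in general. Etkin, Tse and Wang [1] showed that a Han-Kobayashi (HK) scheme [2], [3] comes within one bit per complex channel use, that is, half a bit per real use. Their bounds parallel those for deterministic and semi-deterministic channels [4], [5]. Later work [6], [7] gives much sharper results in particular regimes, notably for the symmetric channel with moderate interference. We know of no earlier gap below half a bit that holds for the whole region and all gains.

A relay can help both links, by forwarding either messages or interference. Constant gap results are known for the symmetric butterfly network [8], for a weak relay with in-band reception [9], and for a class of interference relay channels [10]. Sahin, Simeone and Erkip [11] introduced the *interference channel with an out-of-band relay* (IC-OBR), in which the relay both listens and transmits outside the band of the IC. They found its capacity under certain conditions on the gains.

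The work closest to ours is that of Tian and Yener [12]. They assumed equal direct gains, equal interference gains and equal relay gains. They found the sum capacity of the linear deterministic model and approximated the symmetric capacity of the Gaussian model. The full region under weak interference and the asymmetric channel were left open.

We remove the symmetry assumptions, treat the whole region, and reduce the gap. In bits per user per real channel use, the gaps are as follows.

| Relay gains | Duplexing factor | [12]: symmetric IC, symmetric rate | This paper: any IC, whole region |
|---|---|---|---|
| equal | 0.5 | 1.14625 | **0.412** |
| equal | optimized | 1.27125 | **0.456** |
| arbitrary | 0.5 | not treated | **0.581** |
| arbitrary | any | not treated | **0.831** |
| no relay | — | — | **0.331** (0.5 in [1]) |

We first solve the deterministic model exactly. One scheme suffices: the relay band is turned into a linear channel over a finite field, and an HK code is run across both bands. Forwarding a sum of messages through the relay is the idea used in [8] and [12]. Unequal relay links add a design choice, namely which sums reach the destination with the weaker relay link. This choice produces a new bound on $2R_1+2R_2$.

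For the Gaussian model, we do not fix the private power at the noise level as in [1] and [12]. Instead, we show that every code determines a power split at which the HK scheme nearly matches it. The tools are Costa's concavity of entropy power [13] and the I-MMSE relation [14]. Both have been applied to the IC before; see [15] and [16].

Section II gives the models. Section III treats the deterministic model and Section IV the Gaussian model. Section V concludes the paper.

## II. SYSTEM MODEL

Throughout, $\{i,j\}=\{1,2\}$, logarithms are in base 2, and $C(x)=\frac12\log(1+x)$.

### A. The Gaussian IC-OBR

Source $i$ encodes a uniform message $W_i$ of rate $R_i$. The messages are independent, and $W=(W_1,W_2)$. For a duplexing factor $\alpha\in(0,1)$, the real-valued channel is

$$
\begin{aligned}
Y_i&=h_{ii}X_i+h_{ij}X_j+Z_i &&(n\text{ uses}),\\
Y_R&=b_1X_{1R}+b_2X_{2R}+Z_R &&(\alpha n\text{ uses}),\\
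T_i&=c_iX_R+Z_{iR} &&((1-\alpha)n\text{ uses}).
\end{aligned}\tag{1}
$$

The noises are independent and standard Gaussian. Each input has average power at most 1 over its own channel uses. The relay sequence $X_R$ is a function of the sequence $Y_R$, and destination $i$ decodes $W_i$ from $(Y_i,T_i)$.

Write $\mathsf S_i=h_{ii}^2$ and $\mathsf I_i=h_{ij}^2$, and label the users so that $c_1^2\ge c_2^2$. Only the marginal channels matter, so we take $T_2$ to be a physically degraded version of $T_1$. We say that the *relay gains are equal* if $b_1=b_2=c_1=c_2=h_r$. The model of [12] also has $\mathsf S_1=\mathsf S_2$ and $\mathsf I_1=\mathsf I_2$.

Let $\mathcal C(\alpha)$ be the capacity region. An achievable region $\mathcal R$ is *within $\Delta$ bits* of a region $\mathcal C$ if $((R_1-\Delta)^+,(R_2-\Delta)^+)\in\mathcal R$ for every $(R_1,R_2)\in\mathcal C$.

### B. The deterministic IC-OBR

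In the linear deterministic model [17], a link of integer gain $g$ delivers the top $g$ bits of its input. Received signals are aligned at the lowest level and added modulo 2. We replace $h_{ij},b_i,c_i$ in (1) by gains $n_{ij},u_i,v_i$, with $v_1\ge v_2$. Then $T_2$ is a function of $T_1$.

### C. A rate polytope for both models

Take nonnegative numbers $A_i,D_i,E_i,G_i$ describing the IC, uplink rates $m_1,m_2$, and downlink rates $k_1\ge k_2$. Put

$$
s=\min\{\max(m_1,m_2),k_1\},\qquad t=\min\{\max(m_1,m_2),k_2\},\qquad p_i=\min\{m_i,k_i\}.
$$

Thus $p_1\le s$ and $p_2\le t\le s$. Let $\mathcal P$ be the set of nonnegative pairs satisfying

$$
\begin{aligned}
R_1&\le D_1+p_1 &&\text{(2a)}\\
R_2&\le D_2+p_2 &&\text{(2b)}\\
R_1+R_2&\le A_1+G_2+\min\{s,t+p_1\} &&\text{(2c)}\\
R_1+R_2&\le A_2+G_1+s &&\text{(2d)}\\
R_1+R_2&\le E_1+E_2+s+\min\{p_1,p_2\} &&\text{(2e)}\\
2R_1+R_2&\le A_1+G_1+E_2+s+p_1 &&\text{(2f)}\\
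R_1+2R_2&\le A_2+G_2+E_1+s+p_2 &&\text{(2g)}\\
2R_1+2R_2&\le A_1+G_2+E_1+E_2+s+t+p_1. &&\text{(2h)}
\end{aligned}
$$

## III. CAPACITY REGION OF THE DETERMINISTIC INTERFERENCE CHANNEL WITH AN OUT-OF-BAND RELAY

*Theorem 1:* For all link gains and every $\alpha$, the capacity region of the deterministic IC-OBR is $\mathcal P$ with $m_i=\alpha u_i$, $k_i=(1-\alpha)v_i$ and

$$
A_i=(n_{ii}-n_{ji})^+,\quad D_i=n_{ii},\quad E_i=\max\{n_{ij},n_{ii}-n_{ji}\},\quad G_i=\max\{n_{ii},n_{ij}\}.\tag{3}
$$

We give the outer bounds first and then the scheme, both in a form that also serves the Gaussian model.

### A. Outer bounds

For a code in either model, define

$$
\sigma_i=\tfrac1nI(W;T_i),\qquad x_i=\tfrac1nI(W_i;T_i|W_j),\qquad \ell=\tfrac1nI(W_1;T_2|W_2).
$$

Since $T_2$ is degraded from $T_1$, we have $\ell\ge0$ and

$$
0\le x_1-\ell=\tfrac1nI(W_1;T_1|T_2,W_2)\le\tfrac1nI(W;T_1|T_2)=\sigma_1-\sigma_2.\tag{4}
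$$

In all converses we omit the vanishing Fano terms. We also pass to a subsequence of codes along which the bounded code-dependent quantities converge.

We say that $(R_1,R_2)$ satisfies the *basic bounds with losses $(\delta,\delta')$* if there are numbers $\kappa_1,\kappa_2$ such that

$$
\begin{aligned}
R_i&\le G_i-\kappa_j+\sigma_i &&(\mathrm Gi)\\
R_i&\le E_i+\kappa_i-\kappa_j+\sigma_i+\delta &&(\mathrm Ei)\\
R_i&\le D_i+\sigma_i+\delta &&(\mathrm Di)\\
R_i&\le D_i+x_i+\delta' &&(\mathrm Di')
\end{aligned}
$$

for $i=1,2$, and

$$
\begin{aligned}
R_1&\le A_1+\kappa_1+x_1-\ell+\delta' &&(\mathrm A1)\\
R_2&\le A_2+\kappa_2+\delta' &&(\mathrm A2)\\
R_1&\le E_1+\kappa_1-\kappa_2+\sigma_1-\sigma_2+x_2+\delta' &&(\mathrm E1')\\
R_2&\le E_2+\kappa_2-\kappa_1+\ell+\delta'. &&(\mathrm E2')
\end{aligned}
$$

*Proposition 1:* In the deterministic model, every achievable pair satisfies the basic bounds with the terms (3) and losses $(0,0)$.

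*Lemma 1:* Suppose the basic bounds and (4) hold, with $0\le\delta\le\delta'\le2\delta$. Let $\mu\ge0$ and $\Delta=\delta+\mu$. Suppose that $\sigma_1\le s+\mu$, that $\sigma_2\le t+\mu$, and that

$$
x_1+\delta'\le p_1+\Delta\ \text{ if }p_1<s,\qquad x_2+\delta'\le p_2+\Delta\ \text{ if }p_2<t.\tag{5}
$$

Then $(R_1-\Delta,R_2-\Delta)$ satisfies (2a)–(2h).

*Proof of both statements:* See Appendix A. ∎

The link capacities give $\sigma_1\le s$, $\sigma_2\le t$ and $x_i\le p_i$. Lemma 1 with $\Delta=0$ therefore proves the converse of Theorem 1.

### B. Achievable scheme

We use the HK theorem in the form of [3]. For a memoryless IC, take independent pairs $(U_1,X_1)$ and $(U_2,X_2)$ that meet the input cost constraints, and set

$$
\begin{aligned}
A_i&=I(X_i;Y_i|U_1,U_2),&D_i&=I(X_i;Y_i|U_j),\\
E_i&=I(X_i,U_j;Y_i|U_i),&G_i&=I(X_i,U_j;Y_i).
\end{aligned}\tag{6}
$$

Then the region given by (2a)–(2g) with $s=t=p_1=p_2=0$ is achievable.

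Call the source with the larger $m_i$ *strong*, choosing source 1 in a tie. The relay band *supports* $(m_1,m_2,k_1,k_2)$ if the following two tasks are possible with vanishing error probability. The inputs are uniform, the block length is $N\to\infty$, and the field $\mathbb F_q$ has $\log q=o(N)$.

- The relay recovers the sum of two vectors over $\mathbb F_q$, one from each source, at any rate below $\min(m_1,m_2)$. It also recovers a further vector from the strong source, at any rate below $|m_1-m_2|$.
- The relay delivers one message to both destinations at any rate below $k_2$, and another to destination 1 at any rate below $k_1-k_2$.

A part whose rate bound is zero is omitted.

*Proposition 2:* If the relay band supports $(m_1,m_2,k_1,k_2)$, then $\mathcal P$ with the terms (6) is achievable.

*Proof:* The relay recovers field symbols at total rate $s$ and forwards all of them to destination 1. A part of rate $w=\min\{m_1,m_2,k_1\}$ is *mixed*: each such symbol is the sum of one symbol from each source. The remaining symbols come from the strong source alone. A part of rate $t$ is *shared*, meaning that it is also forwarded to destination 2.

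These rates can be approached because $s-w\le|m_1-m_2|$ and $s-t\le k_1-k_2$. The rate $y$ of the symbols that are both mixed and shared can be chosen anywhere in

$$
(w+t-s)^+\le y\le\min\{w,t\}.\tag{7}
$$

Regard $N$ uses of the IC, together with one use of these relay codes, as a single use of a larger memoryless IC. Let the field inputs be uniform and independent of the IC inputs. Append to $U_1$ the symbols of source 1 in shared positions, and append to $U_2$ all symbols of source 2.

The decoded field outputs have $O(N)$ bits and are correct with probability $1-o(1)$. By Fano's inequality, replacing them with error-free outputs changes each term in (6) by $o(N)$. Each term thus increases by the corresponding entropy of the error-free outputs, which is found by counting symbols.

*Case 1: $m_1\ge m_2$.* Here $p_1=s$. Choose $y=\min\{w,t\}=p_2$. The increments of $(A_i,D_i,E_i,G_i)$ are

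$$
(s-t,\ s,\ s-t+y,\ s)\ \text{ for }i=1,\qquad (0,\ y,\ t,\ t)\ \text{ for }i=2.
$$

The HK inequalities become exactly (2a)–(2g).

*Case 2: $m_1<m_2$.* Here $p_1=w$ and $p_2=t$. The increments are

$$
(w-y,\ w,\ s,\ s)\ \text{ for }i=1,\qquad (0,\ t,\ y,\ t)\ \text{ for }i=2.
$$

Five HK inequalities become (2a), (2b), (2d), (2f) and (2g). The other two read

$$
R_1+R_2-E_1-E_2-s\ \le\ y\ \le\ A_1+G_2+p_1+t-R_1-R_2.
$$

This interval meets the interval (7) exactly when (2c), (2e) and (2h) hold. ∎

The deterministic relay band supports $m_i=\alpha u_i$ and $k_i=(1-\alpha)v_i$ without coding. Take $X_i$ uniform, and let $U_i$ be the part of $X_i$ that reaches destination $j$. Then (6) equals (3), and Theorem 1 follows.

*Remark 1:* In the symmetric model of [12], with gains $n_d,n_c,n_r$ and $\alpha=1/2$, inequality (2f) becomes
$$2R_1+R_2\le(n_d-n_c)^++\max\{n_d,n_c\}+\max\{n_c,n_d-n_c\}+n_r.$$
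This is the bound whose existence was suspected in [12, Remark 2].

*Remark 2:* Inequality (2h) is needed. Take $n_{ii}=2$, $n_{ij}=1$, $(m_1,m_2)=(1,2)$ and $(k_1,k_2)=(2,1)$. The pair $(2.3,2.3)$ satisfies (2a)–(2g), but (2h) gives $R_1+R_2\le4.5$.

## IV. THE GAUSSIAN INTERFERENCE CHANNEL WITH AN OUT-OF-BAND RELAY

For private power fractions $\beta_1,\beta_2\in[0,1]$, define

$$
\begin{aligned}
A_i&=C(\beta_i\mathsf S_i+\beta_j\mathsf I_i)-C(\beta_j\mathsf I_i),&
D_i&=C(\mathsf S_i+\beta_j\mathsf I_i)-C(\beta_j\mathsf I_i),\\
E_i&=C(\beta_i\mathsf S_i+\mathsf I_i)-C(\beta_j\mathsf I_i),&
G_i&=C(\mathsf S_i+\mathsf I_i)-C(\beta_j\mathsf I_i).
\end{aligned}\tag{8}
$$

These are the terms (6) for $X_i=\sqrt{1-\beta_i}\,U_i+\sqrt{\beta_i}\,U_i'$, with independent standard Gaussian $U_i,U_i'$. Set

$$
\delta_0=\tfrac12\log\frac{e}{e-1}=0.33086\ldots
$$

### A. Outer bounds

*Proposition 3:* For every achievable pair there are $\beta_1,\beta_2\in[0,1]$ for which the basic bounds hold with the terms (8) and losses $(\delta_0,\frac12)$. Moreover,

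$$
\sigma_i\le\min\{\alpha C(b_1^2+b_2^2),\,(1-\alpha)C(c_i^2)\},\qquad x_i\le\alpha C(b_i^2).\tag{9}
$$

*Proof:* See Appendix B. ∎

*Relation to the deterministic model:* The loss $\frac12$ never occurs in the bounds $(\mathrm Gi)$, which have no loss at all. Each use of $(\mathrm Ai)$ in (2c)–(2h) is paired with one of them. This is why the loss per user can stay below half a bit.

### B. Achievable rates

Define $\rho(x)=\max\{C(2x)-\frac12,\ \frac12C(2x)\}$. The first term is the larger one exactly when $x>3/2$. We have

$$
C(2x)-\rho(x)\le\tfrac12,\qquad 0\le C(x)-\rho(x)\le\tfrac12\log\tfrac54.\tag{10}
$$

For the second statement, note that $C(x)-\rho(x)$ increases on $[0,3/2]$ and then decreases to 0.

Let $x=\min(b_1^2,b_2^2)$. Assign the source with the smaller $b_i^2$ and the other source the respective uplink rates

$$
\alpha\rho(x)\qquad\text{and}\qquad\alpha\big[\rho(x)+C(b_1^2+b_2^2)-C(2x)\big].\tag{11}
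$$

For $\xi\in[0,1]$, let

$$
k_2=(1-\alpha)\big[C(c_2^2)-C(\xi c_2^2)\big],\qquad k_1=k_2+(1-\alpha)C(\xi c_1^2).\tag{12}
$$

Let $\mathcal R(\alpha)$ be the union over $\beta_1,\beta_2,\xi\in[0,1]$ of the polytopes $\mathcal P$ given by (8), (11) and (12).

*Proposition 4:* The region $\mathcal R(\alpha)$ is achievable.

*Proof:* By Proposition 2, it suffices to show that the relay band supports (11) and (12). The downlink rates are those of superposition coding on the degraded Gaussian broadcast channel.

For the uplink, let $b^2=\max(b_1^2,b_2^2)$. Form three unit-power virtual transmitters with received amplitudes $(\sqrt{b^2-x},\sqrt x,\sqrt x)$. The first two belong to the strong source. After their known means are subtracted, their superposition meets that source's power constraint.

We use the following result of Nazer and Gastpar [18, Theorems 1 and 2]. Let several receivers observe the same unit-power transmitters, each through its own gain vector $\mathbf h$. One set of codebooks lets each receiver decode the $\mathbb F_q$-linear combination of the messages with its own integer coefficient vector $\mathbf a$, provided the messages involved have rates below

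$$
\tfrac12\log^+\Big(\|\mathbf a\|^2-\frac{(\mathbf h\cdot\mathbf a)^2}{1+\|\mathbf h\|^2}\Big)^{-1}.
$$

Their construction allows $q$ to be polynomial in the block length.

If $x>3/2$, the relay first decodes with $\mathbf a=(1,0,0)$, at rate $C(b_1^2+b_2^2)-C(2x)$. It subtracts that codeword and decodes with $\mathbf a=(0,1,1)$, at rate $C(2x)-\frac12$.

If $x\le3/2$, the relay uses ordinary multiple-access codes. It decodes the first message at the same rate as before, decodes the other two at rate $\frac12C(2x)$ each, and adds those two. ∎

### C. Constant gap result for the capacity region

*Theorem 2:* Let the gains $h_{ij}$ be arbitrary.

1. For all relay gains and every $\alpha$, the region $\mathcal R(\alpha)$ is within
$$\delta_0+\tfrac12\max\{\alpha,1-\alpha\}<0.831$$
bits of $\mathcal C(\alpha)$. For $\alpha=1/2$, this gap is below $0.581$ bits.

2. For equal relay gains, $\mathcal R(1/2)$ is within
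$$\delta_0+\tfrac12\big[C(h_r^2)-\rho(h_r^2)\big]\le\delta_0+\tfrac14\log\tfrac54<0.412$$
bits of $\mathcal C(1/2)$.

3. For equal relay gains $h_r\ne0$, let $\alpha^*=C(h_r^2)/\big(C(h_r^2)+\rho(h_r^2)\big)$. Then $\mathcal R(\alpha^*)$ is within $\delta_0+\frac18<0.456$ bits of $\bigcup_\alpha\mathcal C(\alpha)$.

4. Without the relay, the Gaussian HK region with no time sharing is within $\delta_0<0.331$ bits of the capacity region.

*Proof:* See Appendix C. ∎

Let $\underline C=\max\{R:(R,R)\in\mathcal R(1/2)\}$, and let $C_{sym}$ be the symmetric capacity at $\alpha=1/2$. In the model of [12], part 2 gives

$$
\underline C\le C_{sym}\le\underline C+0.412.
$$

### D. Cases where the gap vanishes

*Proposition 5:* Consider the model of [12] with $\alpha=1/2$, $\mathsf S_i=\mathsf S$ and $\mathsf I_i=\mathsf I$.

1. If $\mathsf I\ge\mathsf S$, then $C_{sym}-\underline C\le\frac14\log\frac54<0.081$.
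2. Fix $\theta>0$ with $\theta\ne1/2$. Let $\mathsf S\to\infty$ with $\mathsf I=\mathsf S^\theta$, and let either $h_r\to\infty$ or $h_r=0$. Then $C_{sym}-\underline C\to0$.

*Proof:* See Appendix C. ∎

Part 1 uses the strong interference outer bounds of [12]. For $h_r=0$, asymptotic optimality in some of these ranges was shown in [1], and related high-SNR results appear in [7].

### E. Discussion

The constant $\delta_0$ is within 0.066 bits of the best possible constant for the scheme we use.

*Proposition 6:* Part 4 of Theorem 2 is false if $\delta_0$ is replaced by any number below $(\log e)/(2e)=0.265\ldots$

*Proof:* Take $\mathsf S_i=g^2$ and $\mathsf I_i=g$, with $g\to\infty$. For all $\beta_1,\beta_2$,

$$
2^{2(E_1+E_2)}=\prod_{i}\frac{1+g+\beta_ig^2}{1+\beta_ig}\le(1+g)^2.
$$

Hence $\underline C\le C(g)$ by (2e).

Now use time sharing with power control, in the spirit of [19]. Each source transmits alone for a fraction $1/e$ of the time, with power $e(1-\varepsilon)$. In the remaining time both sources use power $\varepsilon$ and treat interference as noise. Each user obtains the rate

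$$
\tfrac12\log g+\tfrac1{2e}\log\big(e(1-\varepsilon)\big)+o(1).
$$

Let $\varepsilon\to0$. ∎

We have not proved that $(\log e)/(2e)$ is the exact constant. We have also not brought the gap down to half a bit when the relay gains are unequal.

## V. CONCLUSION

We have found the capacity region of the deterministic IC-OBR for all gains, and that of the Gaussian IC-OBR to within 0.831 bits for all gains and duplexing factors. For equal relay gains, the gaps of Tian and Yener fall to 0.412 and 0.456 bits and now cover the whole region. The same converse reduces the uniform gap for the ordinary Gaussian IC from 0.5 to 0.331 bits. The exact Gaussian region, which includes that of the IC as a special case, remains open.

## APPENDIX A: OUTER BOUNDS FOR THE DETERMINISTIC IC-OBR

### A. Proof of Proposition 1

Let $V_i$ be the sequence that source $i$ contributes to $Y_j$, and set $\kappa_i=\frac1nH(V_i,T_j|W_j)$. Counting signal levels gives

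$$
H(Y_i)\le nG_i,\quad H(Y_i|V_i)\le nE_i,\quad H(Y_i|W_j)\le nD_i,\quad H(Y_i|V_i,W_j)\le nA_i.
$$

By Fano's inequality,

$$
nR_i\le I(W_i;Y_i,T_i)=H(Y_i,T_i)-n\kappa_j,\qquad nR_i\le H(Y_i,T_i|W_j).\tag{13}
$$

The second inequality in (13) gives $(\mathrm Di')$. It also gives $(\mathrm Di)$, because $x_i\le\sigma_i$. It gives (A1) and (A2) through

$$
\begin{aligned}
H(Y_1,T_1|W_2)&\le H(V_1,T_2|W_2)+H(T_1|T_2,W_2)+H(Y_1|V_1,W_2),\\
H(Y_2,T_2|W_1)&\le H(V_2,T_1|W_1)+H(Y_2|V_2,W_1).
\end{aligned}
$$

The first inequality in (13) gives $(\mathrm Gi)$ and $(\mathrm Ei)$. Here we use $H(Y_i,T_i)\le H(Y_i)+n\sigma_i$ and $H(Y_i)\le H(V_i)+nE_i\le n(\kappa_i+E_i)$.

Finally, independence of the messages gives

$$
H(V_i,T_2)\le H(V_i,T_2|W_j)+I(W_j;T_2|W_i).
$$

The right side is at most $n(\kappa_1+x_2)$ for $i=1$, and at most $n(\kappa_2+\ell)$ for $i=2$. Substituting into

$$
H(Y_i,T_i)\le H(V_i,T_2)+nE_i+n(\sigma_i-\sigma_2)
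$$

yields $(\mathrm E1')$ and $(\mathrm E2')$. ∎

### B. Proof of Lemma 1

We add basic bounds so that the $\kappa_i$ cancel. The last column below bounds what remains besides the IC terms, using (4).

| Target | Case | Bounds added | Remainder at most |
|---|---|---|---|
| (2a) | $p_1=s$ | D1 | $\sigma_1+\delta$ |
| (2a) | $p_1<s$ | D1′ | $x_1+\delta'$ |
| (2b) | $p_2=t$ | D2 | $\sigma_2+\delta$ |
| (2b) | $p_2<t$ | D2′ | $x_2+\delta'$ |
| (2c) | $s\le t+p_1$ | A1, G2 | $\sigma_1+\delta'$ |
| (2c) | $s>t+p_1$ | A1, G2 | $\sigma_2+(x_1+\delta')$ |
| (2d) | always | A2, G1 | $\sigma_1+\delta'$ |
| (2e) | $\min(p_1,p_2)=t$ | E1, E2 | $\sigma_1+\sigma_2+2\delta$ |
| (2e) | $\min(p_1,p_2)=p_1<t$ | E1, E2′ | $\sigma_1+\delta+(x_1+\delta')$ |
| (2e) | $\min(p_1,p_2)=p_2<t$ | E1′, E2 | $\sigma_1+\delta+(x_2+\delta')$ |
| (2f) | $p_1=s$ | A1, G1, E2 | $2\sigma_1+\delta+\delta'$ |
| (2f) | $p_1<s$ | A1, G1, E2′ | $\sigma_1+\delta'+(x_1+\delta')$ |
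| (2g) | $p_2=t$ | A2, G2, E1 | $\sigma_1+\sigma_2+\delta+\delta'$ |
| (2g) | $p_2<t$ | A2, G2, E1′ | $\sigma_1+\delta'+(x_2+\delta')$ |
| (2h) | $p_1<s$ | A1, G2, E1, E2′ | $\sigma_1+\sigma_2+\delta+\delta'+(x_1+\delta')$ |

Condition (5) applies in every row that contains some $x_i$. Substitute (5), $\sigma_1\le s+\mu$, $\sigma_2\le t+\mu$ and $\delta'\le2\delta$. Each remainder is then at most the relay term of its target plus $\Delta$ times the number of bounds added, as required.

When $p_1=s$, inequality (2h) follows by adding (2c) and (2e). ∎

## APPENDIX B: OUTER BOUNDS FOR THE GAUSSIAN IC-OBR

Fix a code. Below, $Z$ denotes a standard Gaussian vector in $\mathbb R^n$ that is independent of $(W,T_1,T_2)$. For $T\in\{T_1,T_2\}$ and $\gamma\ge0$, define

$$
F_i^T(\gamma)=\tfrac1nI\big(W_i;\sqrt\gamma X_i+Z,\,T\,\big|\,W_j\big).
$$

This function is nondecreasing and is unchanged if $X_i$ is replaced by $-X_i$. By the power constraint,

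$$
F_i^T(\gamma)\le F_i^T(0)+C(\gamma).\tag{14}
$$

We use two published facts about a random vector $X\in\mathbb R^n$ with finite second moment.

- The entropy power $2^{2h(X+\sqrt\tau Z)/n}/(2\pi e)$ is concave in $\tau>0$ [13].
- In nats, $\frac{d}{d\gamma}I(X;\sqrt\gamma X+Z)=\frac12\mathbb E\big\|X-\mathbb E[X|\sqrt\gamma X+Z]\big\|^2$ [14].

### A. The power split of a code

*Lemma 2:* Let $F=F_i^T$ and $\gamma_0\ge0$. There are $\kappa\ge0$ and $\beta\in[0,1]$ such that $F(\gamma)\le\kappa+C(\beta\gamma)$ for all $\gamma\ge0$, with equality at $\gamma_0$. The same holds for $F=\frac12(F_1^T+F_2^T)$.

*Proof:* Put $L=2^{2F}$ and $V=(T,W_j)$. Let $N_v(\tau)$ be the entropy power of $X_i+\sqrt\tau Z$ given $V=v$. The chain rule gives

$$
L(\gamma)=L(0)\exp\mathbb E\ln\big[\gamma N_V(1/\gamma)\big].
$$

Each $N_v$ is concave, so its perspective $\gamma N_v(1/\gamma)$ is concave. A geometric mean of positive concave functions is concave, by Hölder's inequality. Hence $L$ is concave, and this remains true for the averaged $F$.

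Let $K+K'\gamma$ be the tangent to $L$ at $\gamma_0$, using the right derivative. Concavity gives $K\ge L(0)\ge1$. Concavity and (14) give $0\le K'\le L'(0^+)\le L(0)$. Take $\kappa=\frac12\log K$ and $\beta=K'/K$. ∎

An HK code with common rate $\kappa$ and private power $\beta$ has the curve $\kappa+C(\beta\gamma)$ wherever its common part is decodable. Lemma 2 says that every code lies below such a curve and touches it at the gain of the interference link.

### B. Two inequalities for a sum

*Lemma 3:* Let $Y=\pm\sqrt aX_1\pm\sqrt bX_2+Z$ and $T\in\{T_1,T_2\}$. For $0<\gamma\le1$ and $\tau>0$,

$$
\tfrac1nI(W;Y,T)\le F_1^T(\gamma a)+F_2^T(\gamma b)+\tfrac12\log\tfrac1\gamma,\tag{15}
$$

$$
\tfrac1nI(W;Y)\le F_1^T\Big(\frac{\tau a}{1+b}\Big)+C(b)+\tfrac12\log\frac1{1-e^{-\tau}}.\tag{16}
$$

Inequality (16) also holds with the roles of the sources exchanged.

Inequality (15) is of the Ruzsa type; compare [20]. Inequality (16) sharpens the half-bit bound of Zamir and Erez [21] on the cost of replacing a summand by a Gaussian one.

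*Proof:* Let $Z'$ be independent white Gaussian noise of variance $1/\gamma-1$, and put $Y'=\sqrt\gamma\,(Y+Z')$. Adding independent noise does not decrease entropy, so

$$
I(W;Y,T)\le I(W;Y',T)+\tfrac n2\log\tfrac1\gamma.
$$

Since the messages are independent,

$$
I(W;Y',T)\le I(W_1;Y',T|W_2)+I(W_2;Y',T|W_1).
$$

The noise in $Y'$ has unit variance, so this proves (15).

For (16), let $O_\gamma$ be $\sqrt\gamma X_1$ plus fresh standard Gaussian noise, for any $\gamma\ge0$. Set

$$
\Lambda(\gamma)=2^{2I(X_1;O_\gamma)/n},\qquad M(\gamma)=\tfrac1n\mathbb E\|X_1-\mathbb E[X_1|O_\gamma]\|^2,\qquad \Xi=2^{2I(W;Y)/n}.
$$

The I-MMSE relation says that $\Lambda'=\Lambda M$.

The error in estimating $X_1$ has zero mean and is independent of $(X_2,Z)$. Hence $Y$ can be estimated from $O_\gamma$ with mean squared error at most $1+b+aM(\gamma)$ per coordinate. Also $h(Y)\le I(X_1;O_\gamma)+h(Y|O_\gamma)$. The Gaussian bound on the last entropy gives, for every $\gamma\ge0$,

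$$
\Xi\le\Lambda(\gamma)\big(1+b+aM(\gamma)\big)=(1+b)\Lambda(\gamma)+a\Lambda'(\gamma).
$$

Put $\lambda(u)=\Lambda(ua/(1+b))$. The last inequality reads

$$
\big(e^u\lambda(u)\big)'\ge e^u\,\frac{\Xi}{1+b}.
$$

Integrating over $[0,\tau]$ and discarding $\lambda(0)>0$ gives $\Xi\le(1+b)\lambda(\tau)/(1-e^{-\tau})$. Since $I(X_1;O_\gamma)\le nF_1^T(\gamma)$, this proves (16). ∎

Suppose now that $F_i^T(\gamma)\le\eta_i+C(\zeta_i\gamma)$ for all $\gamma$, and put $P=a\zeta_1$ and $Q=b\zeta_2$. Choosing $\gamma=\min\{1,(PQ)^{-1/2}\}$ in (15) gives

$$
\tfrac1nI(W;Y,T)\le\eta_1+\eta_2+C\big((\sqrt P+\sqrt Q)^2\big)\le\eta_1+\eta_2+C(P+Q)+\tfrac12.\tag{17}
$$

Choosing $\tau=1$ in (16), which needs only the bound on $F_1^T$, gives

$$
\tfrac1nI(W;Y)\le\eta_1+C(P+b)+\delta_0.\tag{18}
$$

### C. Proof of Proposition 3

The bounds (9) follow from the Markov chain $W\to Y_R\to X_R\to T_i$, the independence of the sources, and the power constraints.

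Apply Lemma 2 to $F_j^{T_i}$ at $\gamma_0=\mathsf I_i$, and call the resulting pair $(\kappa_j,\beta_j)$. Let $\Theta_i=\frac1nI(W;Y_i,T_i)$. Fano's inequality and the chain rule give

$$
R_i\le\Theta_i-F_j^{T_i}(\mathsf I_i)=\Theta_i-\kappa_j-C(\beta_j\mathsf I_i).\tag{19}
$$

It remains to bound $\Theta_i$. Observations in the IC band are conditionally independent of $(T_1,T_2)$ given $W$. Therefore

$$
\Theta_i\le\sigma_i+\tfrac1nI(W;Y_i),\qquad
\Theta_1\le\sigma_1-\sigma_2+\tfrac1nI(W;Y_1,T_2),\qquad
F_1^{T_1}\le F_1^{T_2}+x_1-\ell.\tag{20}
$$

Insert the first inequality of (20) into (19). The bound $I(W;Y_i)\le nC(\mathsf S_i+\mathsf I_i)$ then gives $(\mathrm Gi)$. Applying (18) to source $i$ gives $(\mathrm Ei)$, and applying it to source $j$ gives $(\mathrm Di)$.

By Lemma 2, (14), (20) and degradedness, we have

$$
\begin{aligned}
F_1^{T_1}(\gamma)&\le\min\{\kappa_1+x_1-\ell+C(\beta_1\gamma),\ x_1+C(\gamma)\},&
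F_2^{T_1}(\gamma)&\le\kappa_2+C(\beta_2\gamma),\\
F_1^{T_2}(\gamma)&\le\min\{\kappa_1+C(\beta_1\gamma),\ \ell+C(\gamma)\},&
F_2^{T_2}(\gamma)&\le\min\{\kappa_2+C(\beta_2\gamma),\ x_2+C(\gamma)\}.
\end{aligned}
$$

Inequality (17) now yields

$$
\begin{aligned}
\Theta_1&\le\kappa_1+x_1-\ell+\kappa_2+C(\beta_1\mathsf S_1+\beta_2\mathsf I_1)+\tfrac12,\\
\Theta_1&\le x_1+\kappa_2+C(\mathsf S_1+\beta_2\mathsf I_1)+\tfrac12,\\
\Theta_1&\le\sigma_1-\sigma_2+\kappa_1+x_2+C(\beta_1\mathsf S_1+\mathsf I_1)+\tfrac12,\\
\Theta_2&\le\kappa_1+\kappa_2+C(\beta_2\mathsf S_2+\beta_1\mathsf I_2)+\tfrac12,\\
\Theta_2&\le\kappa_1+x_2+C(\mathsf S_2+\beta_1\mathsf I_2)+\tfrac12,\\
\Theta_2&\le\ell+\kappa_2+C(\beta_2\mathsf S_2+\mathsf I_2)+\tfrac12.
\end{aligned}
$$

The third line uses the second inequality of (20). Inserted into (19), these six lines are (A1), $(\mathrm D1')$, $(\mathrm E1')$, (A2), $(\mathrm D2')$ and $(\mathrm E2')$, in that order. ∎

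## APPENDIX C: CONSTANT GAP BETWEEN THE ACHIEVABLE RATES AND THE OUTER BOUNDS

### A. Proof of Theorem 2

Since $\delta_0\le\frac12\le2\delta_0$, Proposition 3 allows us to use Lemma 1. Once its hypotheses are checked, the lemma puts $(R_1-\Delta,R_2-\Delta)$ in the claimed region whenever both coordinates are nonnegative.

If only coordinate $i$ is nonnegative, then $R_i-\Delta\le D_i+p_i\le C(\mathsf S_i)+p_i$. Take $\beta_i=1$ and $\beta_j=0$. Then $A_i=D_i=C(\mathsf S_i)$ and $E_i,G_i\ge C(\mathsf S_i)$, so the point with $R_i=C(\mathsf S_i)+p_i$ and $R_j=0$ satisfies (2a)–(2h). It therefore suffices to find $\mu$ in each part.

*Part 1.* Let $\bar\alpha=\max\{\alpha,1-\alpha\}$, $\mu=\bar\alpha/2$ and $\xi=1/(1+c_2^2)$. Then $C(\xi c_2^2)\le\frac12$ and $C(\xi c_1^2)\ge C(c_1^2)-C(c_2^2)$. With (10)–(12), this gives

$$
k_i\ge(1-\alpha)\big[C(c_i^2)-\tfrac12\big],\qquad\max(m_1,m_2)\ge\alpha\big[C(b_1^2+b_2^2)-\tfrac12\big].
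$$

By (9), $\sigma_1\le s+\mu$ and $\sigma_2\le t+\mu$.

In either case of (5), the source $i$ concerned has $p_i=m_i<m_j$. Hence $x_i\le p_i+\frac\alpha2\log\frac54$ by (9)–(11). Condition (5) follows from

$$
\delta_0+\mu-\tfrac\alpha2\log\tfrac54\ \ge\ \delta_0+\tfrac14\log\tfrac85\ =\ \tfrac14\log\Big[\tfrac85\Big(\frac e{e-1}\Big)^2\Big]\ >\ \tfrac12,
$$

where the last step uses $(e/(e-1))^2=2.5026\ldots>5/2$.

*Parts 2 and 4.* Write $C_1=C(h_r^2)$, $C_2=C(2h_r^2)$ and $\rho=\rho(h_r^2)$. With $\xi=0$ we have $s=t=p_1=p_2=\rho/2$, so (5) is vacuous. Also $\sigma_i\le C_1/2$. Take $\mu=(C_1-\rho)/2$ and use (10). Part 4 is the case $h_r=0$.

*Part 3.* For a code with any duplexing factor, (9) gives $\sigma_i\le C_1C_2/(C_1+C_2)$. At $\alpha^*$ with $\xi=0$, we have $s=t=p_1=p_2=C_1\rho/(C_1+\rho)$. We may therefore take

$$
\mu=\frac{C_1^2\,(C_2-\rho)}{(C_1+C_2)(C_1+\rho)}.
$$

Since $C_2-\rho\le\frac12$, we obtain $\mu\le\frac18$ if the denominator is at least $4C_1^2$.

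If $h_r^2\le3/2$, then $(1+2h_r^2)^2\ge(1+h_r^2)^3$. So $C_2\ge\frac32C_1$ and $\rho\ge\frac34C_1$, which suffices.

If $h_r^2>3/2$, then $C_1\ge\frac12$ and $d=C_2-C_1\ge\frac13$. The denominator exceeds $4C_1^2$ by

$$
2C_1\big(2d-\tfrac12\big)+d\big(d-\tfrac12\big)\ge\tfrac16-\tfrac1{16}>0.\qquad∎
$$

### B. Proof of Proposition 5

Take $T_1=T_2=T$, and let $r=\frac12\rho(h_r^2)$ and $\bar r=\frac12C(h_r^2)$. Then $\sigma_i\le\bar r$. Also $\bar r-r\le\frac14\log\frac54$, and this difference tends to zero in part 2.

With $\beta_1=\beta_2=\beta$ and $\xi=0$, drop the user indices in (8). At the symmetric point, (2f)–(2h) follow from (2c)–(2e). Hence

$$
\underline C\ge J(\beta):=\min\{D+r,\ E+r,\ (A+G+r)/2\}.
$$

*The case $\mathsf I\ge\mathsf S$.* Here $J(0)=\min\{C(\mathsf S)+r,\ (C(\mathsf S+\mathsf I)+r)/2\}$. Any code has $R_1\le F_1^T(\mathsf S)\le C(\mathsf S)+\bar r$. Since $F_1^T(\mathsf S)\le F_1^T(\mathsf I)$, (19) also gives $R_1+R_2\le\Theta_2\le C(\mathsf S+\mathsf I)+\bar r$. This proves part 1, and part 2 for $\theta\ge1$.

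*The case $\theta<1$.* Now $D\ge E$. For each channel, take a code whose symmetric rate $R$ is within $o(1)$ of $C_{sym}$. Apply Lemma 2 to $\frac12(F_1^T+F_2^T)$ at $\gamma_0=\mathsf I$, obtaining $(\kappa,\beta)$.

Average (19), (15) and (16) over the two destinations. Using (20) and the first inequality of (17), we get

$$
R\le G-\kappa+\bar r,\qquad R\le A+\kappa+C\big(2\sqrt{\mathsf I/\mathsf S}\big),
$$

$$
R\le E+\bar r+\tfrac12\log\frac{1+\tau v}{(1+v)(1-e^{-\tau})},\qquad v=\frac{\beta\mathsf S}{1+\mathsf I},
$$

for every $\tau>0$. The first two bounds give $2R\le A+G+r+o(1)$. It suffices to treat subsequences along which $v$ has a limit in $[0,\infty]$.

If the limit is $0$ or $\infty$, take $\tau=v^{-1/2}$, or let $\tau\to\infty$ when $v=0$. The last logarithm tends to zero, so $R\le J(\beta)+o(1)$.

Otherwise $\beta\mathsf S\asymp\mathsf I$, and $\tau=1$ gives $R\le J(\beta)+\delta_0+o(1)$. Put $\omega=\mathsf I^2/\mathsf S$, which tends to $0$ or $\infty$ because $\theta\ne1/2$. Up to bounded factors:

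- $2^{2E}$ equals $\mathsf I/(1+\omega)$ at $\beta$, and $\mathsf I(1+1/\omega)$ at $1/\mathsf I$.
- $2^{2(A+G)}$ equals $\mathsf I\mathsf S/(1+\omega)^2$ at $\beta$, and $\mathsf S^2/\mathsf I$ at $1/\mathsf I$.

Both ratios are of order $\omega/(1+\omega)^2$, which tends to zero. Thus $J(1/\mathsf I)-J(\beta)\to\infty$, and eventually $R\le J(1/\mathsf I)\le\underline C$. ∎
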